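\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\qed}{\hfill\rule{4pt}{7pt}\medskip}
\newcommand{\pf}{\noindent{\it Proof. }}

\begin{document}

\title{A short proof that heptagraphs are 3-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let ${\cal G}_\ell$ be the class of graphs in which all cycles have length at least $2\ell+1$ and all odd holes have length exactly $2\ell+1$. The members of ${\cal G}_3$ are the heptagraphs. Wu, Xu and Xu proved, by a long case analysis, that heptagraphs are 3-colorable. We give a short and self-contained proof, which works for all $\ell\ge 3$ at once. A minimal counterexample has no star cutset of any kind, and a longest path shared by two odd holes then leads to a contradiction.
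\end{abstract}

\section{Introduction}

Graphs are finite and simple. Adjacency of two vertices is written $u\sim v$, the minimum degree of $G$ is $\delta(G)$, and $G[S]$ is the subgraph induced on $S$. Two disjoint sets of vertices are {\em anticomplete} if no edge joins them. For a path or cycle $P$, we write $|P|$ for its number of edges. If $P$ is a path, then $P^*$ is its interior and $P[u,v]$ is its subpath with ends $u$ and $v$.

A {\em hole} is a chordless cycle on four or more vertices, and it is {\em odd} or {\em even} according to its length. For $\ell\ge 2$, let ${\cal G}_\ell$ consist of the graphs in which every cycle has length at least $2\ell+1$ and every odd hole has length exactly $2\ell+1$. This class is closed under taking induced subgraphs. Its members are known as {\em pentagraphs} when $\ell=2$ and as {\em heptagraphs} when $\ell=3$.

Plummer and Zha \cite{PZ} raised the problem of 3-coloring pentagraphs. Xu, Yu and Zha \cite{XYZ} showed that four colors suffice, and Chudnovsky and Seymour \cite{CS} showed that three do. Wu, Xu and Xu \cite{WXX1} extended the bound of four to every $\ell$ and proposed the following.

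\begin{conjecture}\label{conj}{\em (\cite{WXX1})}
For each $\ell\ge 2$, every graph in ${\cal G}_\ell$ is $3$-colorable.
\end{conjecture}

Conjecture~\ref{conj} is now known to be true. Wu, Xu and Xu \cite{WXX2} settled $\ell=3$. Chen \cite{Chen}, using a theorem of Chen and Zhou \cite{CZ}, settled $\ell\ge 5$, and Wang and Wu \cite{WW} settled $\ell=4$. Each of these proofs first excludes certain subdivisions of $K_4$, and then studies how the paths that jump over a fixed odd hole can be arranged. We give one short proof for all three ranges, which relies on no earlier result.

\begin{theorem}\label{main}
For each $\ell\ge 3$, every graph in ${\cal G}_\ell$ is $3$-colorable. In particular, heptagraphs are $3$-colorable.
\end{theorem}

As in \cite{CS,WXX2}, the proof has a structural part and a coloring part. A {\em star cutset} of $G$ is a set $X\subseteq V(G)$ such that $G-X$ is disconnected and some vertex of $X$, the {\em center}, is adjacent to all the others.

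\begin{theorem}\label{structure}
Let $\ell\ge 3$ and $G\in{\cal G}_\ell$. If $\delta(G)\ge 3$, then $G$ is bipartite or has a star cutset.
\end{theorem}

The proofs in \cite{CS,WXX2} recolor across two special kinds of star cutsets, namely $P_3$-cutsets and parity star-cutsets, and so they have to find one of these. We neither prove nor need that refinement of Theorem~\ref{structure}, because every star cutset can be handled. The argument is adapted from Chv\'atal's proof of the star-cutset lemma for perfect graphs \cite{Chv}.

\begin{lemma}\label{critical}
Let $\ell\ge 2$, and let $G\in{\cal G}_\ell$ have a star cutset. If all proper induced subgraphs of $G$ are $3$-colorable, then so is $G$.
\end{lemma}
\pf Let $X$ be a star cutset with center $v$, and split $V(G)\setminus X$ into nonempty anticomplete sets $A_1$ and $A_2$. For $i=1,2$, take a 3-coloring of $G_i=G[A_i\cup X]$, and let $S_i$ be the color class containing $v$. Then $S_i\cap X=\{v\}$, so $S=S_1\cup S_2$ is stable. It suffices to show that $G-S$ is bipartite.

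If it is not, then a shortest odd cycle $C$ of $G-S$ is an odd hole, and so $|C|=2\ell+1$. Since $G_1-S_1$ and $G_2-S_2$ are bipartite, $C$ meets both $A_1$ and $A_2$. Hence $C$ contains two vertices of $X\setminus\{v\}$. They are at distance at most $\ell$ on $C$, so $v$ lies on a cycle of length at most $\ell+2<2\ell+1$, a contradiction. \qed

\noindent{\bf Proof of Theorem~\ref{main} from Theorem~\ref{structure}.} A counterexample with fewest vertices is not bipartite and has minimum degree at least 3. It has a star cutset by Theorem~\ref{structure}, and so it is 3-colorable by Lemma~\ref{critical}, a contradiction. \qed

Section 2 shows how the absence of star cutsets produces paths attached to an induced subgraph at a prescribed vertex. Section 3 uses these paths to show that no two odd holes share a path of length two. Section 4 deduces Theorem~\ref{structure}.

\section{Ears and jumps}

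From now on, we fix $\ell\ge 3$ and $g=2\ell+1$, and we assume that
\begin{center}
$G\in{\cal G}_\ell$, \ $\delta(G)\ge 3$, \ and $G$ has no star cutset.
\end{center}
The odd holes of $G$ are exactly its cycles of length $g$. We record two consequences of the girth.
\begin{itemize}
\item[(G1)] Two distinct paths with the same ends have total length at least $g$.
\item[(G2)] If $C$ is an odd hole, then each vertex outside $C$ has at most one neighbor in $C$, and the vertices outside $C$ that have such a neighbor are pairwise nonadjacent.
\end{itemize}
For (G1), the union of the two paths contains a cycle. A failure of (G2) would give a cycle of length at most $\ell+3<g$.

Let $H$ be an induced subgraph of $G$. An {\em ear} of $H$ is an induced path $R$ of $G$ whose ends are two nonadjacent vertices of $H$, such that $R^*$ is disjoint from $V(H)$ and anticomplete to all other vertices of $H$. If $w$ has degree two in $H$, then a {\em jump across $w$} is an ear of $H-w$ that avoids $w$ and joins the two neighbors of $w$ in $H$. Thus $w$ is allowed to have neighbors in the interior of the jump.

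These notions are adapted from \cite{CS,WXX2}. The next lemma is a variant of \cite[2.1]{CS} in which the place of attachment is prescribed. Chen \cite{Chen2} has a related statement for holes, with a weaker connectivity assumption and more outcomes.

\begin{lemma}\label{ear}
Let $H$ be an induced subgraph of $G$ such that each vertex outside $H$ has at most one neighbor in $H$, and let $w$ have degree two in $H$. Then $H$ has an ear with end $w$ or a jump across $w$.
\end{lemma}
\pf Let $v_1$ and $v_2$ be the neighbors of $w$ in $H$; they are nonadjacent. Let $Y$ be the set of vertices outside $H$ with a neighbor in $H-w$. Since $\delta(G)\ge 3$, the vertex $w$ has a neighbor $x$ outside $H$, and $x\notin Y$. Let $D$ be the vertex set of the component of $G-(V(H)\cup Y)$ containing $x$, and let $Z$ be the set of vertices of $Y$ with a neighbor in $D$. Every edge leaving $D$ ends in $Z\cup\{w\}$. For $z\in Z$, let $z'$ be the unique neighbor of $z$ in $H$.

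If $z'\notin\{v_1,v_2\}$ for some $z\in Z$, then an induced $wz'$-path with interior in $D\cup\{z\}$ is an ear. If $z_1'=v_1$ and $z_2'=v_2$ for some $z_1,z_2\in Z$, then an induced $v_1v_2$-path with interior in $D\cup\{z_1,z_2\}$ is a jump across $w$. Otherwise, we may assume that $z'=v_1$ for all $z\in Z$. Then $Z\cup\{w,v_1\}$ is a star cutset with center $v_1$, separating $D$ from $v_2$, a contradiction. \qed

\section{Subgraphs $\Theta$ and $\Theta'$}

This section proves the following lemma by applying Lemma~\ref{ear} twice: first to the union $\Theta$ of two odd holes, and then to a graph $\Theta'$ obtained from $\Theta$ by adding an ear. The graph $\Theta'$ is an odd $K_4$-subdivision in the sense of \cite{CZ}, and for $\ell=3$ it is the graph ${\cal P}$ of \cite{WXX2}. As in \cite{WW}, we examine it along a longest subdivided edge.

\begin{lemma}\label{share}
No two distinct odd holes of $G$ share a path of length two.
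\end{lemma}
\pf Suppose otherwise. Let $Q$ be a longest path contained in two distinct odd holes, let $s$ and $t$ be its ends, and put $a=|Q|\ge 2$. Thus
\begin{equation}\label{max}
\mbox{no two distinct odd holes share a path of length greater than $a$.}
\end{equation}
Write the two holes as $Q\cup L$ and $Q\cup P$, where $L$ and $P$ are $st$-paths. By (G1),
\[
|L|=|P|=g-a\ge \ell+1\ge 4 \qquad\mbox{and}\qquad a\le \ell .
\]
Let $\Theta=Q\cup L\cup P$.

\begin{claim}\label{induced}
The sets $L^*$ and $P^*$ are disjoint, $\Theta$ is an induced subgraph, and each vertex outside $\Theta$ has at most one neighbor in $\Theta$.
\end{claim}
\pf Suppose not. Since $Q\cup L$ and $Q\cup P$ are holes satisfying (G2), some $y\in L^*$ and $u\in P^*$ are joined by a path $M$ of length $k\in\{0,1,2\}$ with interior outside $\Theta$. Choose $k$ minimum. By (\ref{max}), $L$ and $P$ have different edges at $s$ and different edges at $t$. So (G1) gives
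\[
|L[s,y]|+k+|P[s,u]|\ge g \qquad\mbox{and}\qquad |L[t,y]|+k+|P[t,u]|\ge g .
\]
The two left sides add up to $2g-2a+2k$. Hence $k=a=2$, and equality holds in both. Thus $L[s,y]\cup M\cup P[s,u]$ and $L[t,y]\cup M\cup P[t,u]$ are odd holes. They share $L[s,y]$ and $L[t,y]$, respectively, with $Q\cup L$. Now (\ref{max}) gives $g-2=|L|\le 4$, contrary to $g\ge 7$. \qed

In particular, $L\cup P$ is a hole of length $2(g-a)$. The {\em antipode} of one of its vertices is the vertex at distance $g-a$ from it along this hole. Call a vertex of $L^*\cup P^*$ {\em inner} if it is adjacent to neither $s$ nor $t$. Since $s$ and $t$ are antipodes, the antipode of an inner vertex is inner.

\begin{claim}\label{antipode}
Let $y$ be an inner vertex. Then $\Theta$ has no jump across $y$. Every ear of $\Theta$ with end $y$ has length $a$, and its other end is the antipode of $y$.
\end{claim}
\pf We may assume that $y\in L^*$. First, suppose that $J$ is a jump across $y$, or an ear from $y$ to a vertex of $L$. Let $L'$ be obtained from $L$ by substituting $J$ for the subpath with the same ends. Then $Q\cup L'$ and $P\cup L'$ are holes, of different parities because $|Q|+|P|=g$. The second is longer than the first, so the first is the odd one. But $L'$ keeps at least one of the two end edges of $L$. Hence $Q\cup L'$ and $Q\cup L$ share a path of length $a+1$, contrary to (\ref{max}).

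It remains to consider an ear $R$ from $y$ to a vertex $u\in T^*$, where $T\in\{Q,P\}$. It gives two holes
\[
C_s=R\cup L[y,s]\cup T[s,u] \qquad\mbox{and}\qquad C_t=R\cup L[y,t]\cup T[t,u].
\]

Suppose that $T=Q$. Then $|C_s|+|C_t|=2|R|+g$, so by symmetry we may assume that $C_s$ is odd. Applying (\ref{max}) to $C_s$ and $Q\cup L$, we get $|L[y,s]|+|Q[s,u]|\le a$. Hence $|Q[u,t]|\ge |L[y,s]|\ge 2$. As $u\not\sim t$ and $y\not\sim s$, the cycle $R\cup L[y,t]\cup P\cup Q[s,u]$ is a hole. Its length is $|C_s|+2|L[y,t]|$, which is odd and greater than $g$, a contradiction.

Thus $T=P$, and $|C_s|+|C_t|=2|R|+2(g-a)$. Suppose that both holes are even. Since $|P|\ge 4$, we may assume by symmetry that $u\not\sim s$. As also $y\not\sim t$, the cycle $R\cup L[y,s]\cup Q\cup P[t,u]$ is a hole. Its length $|C_s|+g-2|P[s,u]|$ is odd, and it shares $L[y,s]\cup Q$ with $Q\cup L$, contrary to (\ref{max}). Therefore $|C_s|=|C_t|=g$. This gives $|R|=a$ and $|L[y,s]|+|P[s,u]|=g-a$, as required. \qed

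Since $|L|\ge 4$, there is an inner vertex $y\in L^*$. Let $u\in P^*$ be its antipode. By Lemma~\ref{ear} and the two claims, $\Theta$ has an ear $R$ of length $a$ from $y$ to $u$. By Claim~\ref{induced}, $|R|\ge 3$. Since $2a<g$, Claim~\ref{antipode} and (G1) show that
\begin{equation}\label{unique}
\mbox{$R$ is the only ear of $\Theta$ with an end in $\{y,u\}$.}
\end{equation}
Let $\Theta'=\Theta\cup R$. This is an induced subgraph of $G$, and $C_s=R\cup L[y,s]\cup P[s,u]$ is an odd hole in it.

\begin{claim}\label{noear}
No ear of $\Theta'$ joins a vertex $r\in R^*$ to a vertex $v\in V(\Theta)\setminus\{y,u\}$.
\end{claim}
\pf Let $J$ be such an ear. Since $|R|\ge 3$, by the symmetry between $(y,L)$ and $(u,P)$ we may assume that $r\not\sim u$. If $v\not\sim y$, then $R[y,r]\cup J$ is an ear of $\Theta$, contrary to (\ref{unique}). So $v\sim y$, and by the symmetry between $s$ and $t$ we may assume that $v$ is an interior vertex of $L[s,y]$. Since $u\not\sim s$ and $v\not\sim t$, both
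\[
J\cup R[r,u]\cup P[u,s]\cup L[s,v] \qquad\mbox{and}\qquad J\cup R[r,u]\cup P[u,t]\cup Q\cup L[s,v]
\]
are holes. One of them is odd, because $|P|+|Q|=g$. The first shares with $C_s$ the path $R[r,u]\cup P[u,s]\cup L[s,v]$, of length at least $g-a>a$. The second shares with $Q\cup L$ the path $Q\cup L[s,v]$, also of length greater than $a$. In either case (\ref{max}) is contradicted. \qed

A vertex outside $\Theta'$ has at most one neighbor in $\Theta$, and at most one in $R$ by (G2) applied to $C_s$. If it had two neighbors in $\Theta'$, it would therefore be the middle vertex of an ear excluded by Claim~\ref{noear}. So Lemma~\ref{ear} applies to $\Theta'$ and any $w\in R^*$. It gives a path $J$ that is an ear with end $w$ or a jump across $w$. By Claim~\ref{noear}, both ends of $J$ lie on $R$. Substituting $J$ for the subpath of $R$ with the same ends, we obtain a second ear of $\Theta$ from $y$ to $u$. This contradicts (\ref{unique}) and proves Lemma~\ref{share}. \qed

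\section{Proof of Theorem~\ref{structure}}

We have to show that the graph $G$ fixed in Section 2 is bipartite. Suppose not, and let $C=c_1c_2\cdots c_gc_1$ be an odd hole. An ear of $C$ would form an odd hole with one of the two paths of $C$ between its ends. Both of these paths have length at least two, so by Lemma~\ref{share},
\begin{equation}\label{Cnoear}
\mbox{$C$ has no ears.}
\end{equation}
By (G2) and Lemma~\ref{ear}, $C$ has a jump $J$ across $c_2$ and a jump $K$ across $c_5$. We compare them by a parity argument of the kind used in \cite{CS,WXX2,Chen}.

By (G1), $|J|\ge g-2>2$. Substituting $J$ for $c_1c_2c_3$ in $C$ gives a hole of length $g-2+|J|>g$. This hole is even, so $|J|$ is odd. Likewise $|K|$ is odd and greater than 2. If $J^*$ and $K^*$ were disjoint and anticomplete, then making both substitutions would give an odd hole of length $g-4+|J|+|K|>g$. Hence $J^*$ and $K^*$ intersect or are joined by an edge.

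Let $J_0$ be obtained from $J^*$ by removing its first and last vertices, and define $K_0$ from $K^*$ in the same way. The four removed vertices are adjacent to $c_1,c_3,c_4,c_6$, respectively, so by (G2) they are distinct and pairwise nonadjacent. It follows that one of $J_0\cup K^*$ and $K_0\cup J^*$ induces a connected graph. By symmetry, assume that $W=J_0\cup K^*$ does.

By (\ref{Cnoear}), $c_2$ has a neighbor in $J^*$, and by (G2) this neighbor lies in $J_0$. Moreover, $W$ is anticomplete to $V(C)\setminus\{c_2,c_4,c_5,c_6\}$. Take a shortest path from $c_2$ to $\{c_4,c_5,c_6\}$ with interior in $W$. It is induced, and its ends are nonadjacent. Only its last interior vertex has a neighbor in $\{c_4,c_5,c_6\}$, and by (G2) that neighbor is unique. So this path is an ear of $C$, contrary to (\ref{Cnoear}). The proof of Theorem~\ref{structure}, and with it that of Theorem~\ref{main}, is complete. \qed

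\noindent{\bf Remark.} Lemma~\ref{critical} holds for pentagraphs, but Theorem~\ref{structure} does not, since the Petersen graph has no star cutset. The case $\ell=2$ of Conjecture~\ref{conj}, due to Chudnovsky and Seymour \cite{CS}, is thus the only one not reproved here.

\end{document}
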